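# A short proof that perfect automorphism-invariant rings are self-injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guil Asensio and Srivastava proved that a right perfect, left automorphism-invariant ring is left self-injective. We give a one-page proof directly from the definition. We let the ring act on its socle, count maximal ideals, and apply the Chinese remainder theorem. The proof works for every semilocal ring with essential left socle, and neither of these two hypotheses can be omitted.

## 1. Introduction

Rings are associative with $1\neq 0$, and $J$ denotes the Jacobson radical of the ring $R$. We call $R$ *left automorphism-invariant* if every automorphism of the injective envelope of ${}_RR$ maps $R$ into $R$.

The following is the main theorem of [GS22], where it is Theorem 2.4.

**Theorem A** (Guil Asensio–Srivastava). *Every right perfect, left automorphism-invariant ring is left self-injective.*

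They used it to answer questions of Schneider and Zumbrägel [SZ] and of Iovanov [I] on the MacWilliams extension property.

### Previous work

Er, Singh and Srivastava [ESS] showed that a module is automorphism-invariant exactly when it is *pseudo-injective*, meaning that every monomorphism from a submodule into the module extends to an endomorphism. Extending work of Dickson and Fuller [DF], Guil Asensio and Srivastava [GS14] showed that a left automorphism-invariant ring with no factor ring $\mathbb F_2$ is left self-injective. The difficulty in Theorem A therefore lies in the factor rings $\mathbb F_2$.

The only earlier proof of Theorem A that I know is the original one. It first proves that the socle is finitely generated, using an infinite family of 3-cycles of simple modules. It then separates the indecomposable projective modules into those that are quasi-injective and those that are not, and selects simple submodules of them by an iterated argument.

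That proof uses the theorem of [ESS] and six results from the monograph [STG]: Theorems 2.21, 3.3 and 4.23, and Corollaries 4.6, 4.7 and 4.29. These concern sums of two units, the radical, relative injectivity, and the structure of indecomposable automorphism-invariant modules.

### What is new

We give a shorter and more elementary proof of a more general statement. Recall that $R$ is *semilocal* if $R/J$ is semisimple.

**Theorem B.** *Let $R$ be a semilocal ring whose left socle is essential in ${}_RR$. If $R$ is left automorphism-invariant, then $R$ is left self-injective.*

By Bass's theorem [B, Theorem P], a right perfect ring is semilocal, and every nonzero left module over it has a simple submodule. So Theorem B contains Theorem A.

The proof of Theorem B quotes no result about automorphism-invariant, pseudo-injective or quasi-injective modules. It does not decompose $R$ into indecomposable projectives, and it has no separate case for $\mathbb F_2$. Finite generation of the socle is not needed and comes out as a by-product. The new step is to reduce self-injectivity to the statement that finitely many maximal ideals are distinct, which is settled by counting.

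Two ingredients have precedents. The use of generation by units in this subject comes from [DF, GS14]. The fact we need, proved in Step 2, is an easy weak form of the theorem of Wolfson [W] and Zelinsky [Z] on sums of invertible linear maps. Counting simple modules is also used in [GS22] and in Nicholson and Yousif's theory of semiperfect mininjective rings [NY].

## 2. Proof of Theorem B

Since $R$ is semilocal, $R/J$ is a product of $n$ simple artinian rings for some $n$. Thus $R$ has exactly $n$ simple left modules up to isomorphism and exactly $n$ maximal two-sided ideals. The annihilator of any simple left or right module is one of these ideals.

Let $E$ be the injective envelope of ${}_RR$ and let $S=\operatorname{Soc}({}_RR)$. Then $S$ is essential in $E$ and is the socle of $E$. Write endomorphisms of left modules on the right, and put $T=\operatorname{End}({}_RS)$. For $x\in E$ the module $Sx$ is semisimple, so it lies in $S$. We therefore have a map

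$$
\rho:E\longrightarrow T,\qquad \rho(x)=(s\mapsto sx).
$$

This map is additive, and its restriction to $R$ is a ring homomorphism. It is onto because, by injectivity of $E$, every endomorphism of $S$ extends to a homomorphism $R\to E$.

**Step 1. If $\rho(x)$ is a unit of $T$, then $x$ is a unit of $R$.**

Extend the map $R\to E$, $r\mapsto rx$, to an endomorphism $\varphi$ of $E$. It is injective on the essential submodule $S$, so it is injective. Its image is an injective module containing $S$, so it equals $E$. By hypothesis, both $\varphi$ and $\varphi^{-1}$ map $R$ into $R$. Hence $x\in R$ and right multiplication by $x$ is a bijection of $R$. So $x$ is a unit.

In particular, $\rho(R)$ contains every unit of $T$. Also, if $\rho(x)=0$, then $1+x$ is a unit of $R$. Hence $\ker\rho$ lies in $R$, is an ideal of $R$, and satisfies

$$
\ker\rho\subseteq J. \tag{1}
$$

It now suffices to prove that $\rho(R)=T$, since then $E=R+\ker\rho=R$.

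Write $S=S_1\oplus\dots\oplus S_m$, where the $S_i$ are the nonzero homogeneous components. Then

$$
m\le n,\qquad T=T_1\times\dots\times T_m,\qquad T_i=\operatorname{End}({}_RS_i).
$$

Let $\rho_i:R\to T_i$ be the components of $\rho|_R$, and put $M_i=\ker\rho_i$.

**Step 2. Each $\rho_i$ is onto, and each $M_i$ is a maximal ideal.**

The subring $\rho_i(R)$ contains every unit of $T_i$, because each such unit is a coordinate of a unit of $T$. So $\rho_i$ is onto provided that $T_i$ is generated as a ring by its units.

Write $S_i\cong K^{(\Lambda)}$ with $K$ simple. If $|\Lambda|=1$, then $T_i$ is a division ring and there is nothing to prove. Otherwise $S_i\cong X^k$ for some module $X$ and some integer $k\ge2$: take $X=K$ if $\Lambda$ is finite, and take $X=S_i$, $k=2$ if $\Lambda$ is infinite. Then $T_i$ is the ring of $k\times k$ matrices over $\operatorname{End}(X)$, with matrix units $e_{pq}$. For $a\in\operatorname{End}(X)$ and $p\ne q$, the matrix $1+ae_{pq}$ is a unit, and

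$$
ae_{pq}=(1+ae_{pq})-1,\qquad ae_{pp}=(ae_{pq})\,e_{qp}.
$$

So the units generate $T_i$, and $\rho_i$ is onto.

In all cases $T_i$ is the ring of row-finite $\Lambda\times\Lambda$ matrices over the division ring $D=\operatorname{End}(K)$. The row space $D^{(\Lambda)}$ is a faithful simple right $T_i$-module. Through $\rho_i$ it becomes a simple right $R$-module with annihilator $M_i$. Hence $M_i$ is maximal.

**Step 3. The ideals $M_1,\dots,M_m$ are distinct.**

By (1),

$$
M_1M_2\cdots M_m\subseteq M_1\cap\dots\cap M_m=\ker\rho\subseteq J .
$$

Every maximal ideal of $R$ is prime and contains $J$. It therefore contains, and so equals, some $M_i$. Thus all $n$ maximal ideals occur in the list $M_1,\dots,M_m$. Since $m\le n$, we get $m=n$, and the list has no repetitions.

By the Chinese remainder theorem, $R$ maps onto $\prod_i R/M_i\cong\prod_i T_i=T$. That is, $\rho(R)=T$, and so $E=R$. $\qquad\blacksquare$

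This completes the proof of Theorems A and B. The remaining sections give consequences and examples.

## 3. Consequences

The first corollary recovers Lemma 2.3 and Corollary 2.8 of [GS22].

**Corollary 1.** *Let $R$ be a semilocal, left automorphism-invariant ring with essential left socle $S$. Then $S$ is finitely generated, $R/J\cong\operatorname{End}({}_RS)$, and $R$ is left pseudo-Frobenius, that is, ${}_RR$ is an injective cogenerator.*

*Proof.* The $M_i$ are all the maximal ideals, so $\ker\rho=J$ and $T\cong R/J$. Thus $T$ has no infinite set of nonzero orthogonal idempotents, and so $S$ has finite length. Since $m=n$, every simple left module embeds in the injective module ${}_RR$, which is therefore a cogenerator. $\blacksquare$

For completeness we also derive Theorem 2.9 of [GS22]. The reduction to Theorem A follows that paper and uses three published results.

* **(a)** If $R$ is left automorphism-invariant, then $R/J$ is von Neumann regular and $J$ is the left singular ideal, the set of elements whose left annihilator is essential in ${}_RR$ [GS13, Proposition 1].
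* **(b)** The left singular ideal of a left noetherian ring is nilpotent [La, Theorem 7.15].
* **(c)** A left self-injective ring that is left or right noetherian is quasi-Frobenius [La, Theorem 15.1].

**Corollary 2** ([GS22]). *A left automorphism-invariant ring that is left or right noetherian is quasi-Frobenius.*

*Proof.* By (a), $R/J$ is regular and one-sided noetherian, hence semisimple. It suffices to show that $J$ is nilpotent, for then $R$ is right perfect, and Theorem A and (c) apply. If $R$ is left noetherian, nilpotence follows from (a) and (b).

Suppose $R$ is right noetherian, and write $\ell(\cdot)$ for left annihilators. Since $J$ is a finitely generated right ideal, (a) shows that $\ell(J)$ is a finite intersection of essential left ideals. So $\ell(J)$ is essential.

The $\ell(J^k)$ form an ascending chain of two-sided ideals, so $\ell(J^k)=\ell(J^{k+1})$ for some $k$. Suppose that $J^k=a_1R+\dots+a_dR$ is nonzero. Since $\ell(J)^{\oplus d}$ is essential in $R^{\oplus d}$, some $r\in R$ satisfies

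$$
0\ne(ra_1,\dots,ra_d)\in \ell(J)^{\oplus d}.
$$

Then $rJ^k\ne0$ and $rJ^{k+1}=0$, a contradiction. $\blacksquare$

A ring is *left 1-MacWilliams* if every monomorphism from a left ideal into $R$ extends to an automorphism of ${}_RR$. Such a ring is left pseudo-injective, hence left automorphism-invariant [ESS]. All the results above therefore apply to it.

## 4. Both hypotheses of Theorem B are needed

**Lemma 3.** *Let $B$ be a commutative self-injective $\mathbb F_2$-algebra. Let $N$ be an ideal with zero annihilator in $B$, and suppose that every unit of $B$ lies in $1+N$. Then the ring $R=\mathbb F_2+N$ is automorphism-invariant, and its injective envelope is $B$.*

*Proof.* For $0\neq b\in B$ we have $0\ne Nb\subseteq R\cap Rb$. So $R$ is essential in ${}_RB$.

Let $I$ be an $R$-submodule of $B$, and let $f:I\to B$ be $R$-linear. Then $NI$ is an ideal of $B$ contained in $I$. On it $f$ is $B$-linear, since

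$$
f(b\nu y)=b\nu f(y)=bf(\nu y)\qquad(b\in B,\ \nu\in N,\ y\in I).
$$

So $f$ agrees on $NI$ with multiplication by some $c\in B$. For $y\in I$ we get $N(f(y)-cy)=0$, and hence $f(y)=cy$.

Taking $I$ to be any ideal of $R$ shows that ${}_RB$ is injective, by Baer's criterion. Taking $I=B$ shows that every automorphism of ${}_RB$ is multiplication by a unit of $B$. This unit lies in $R$, so the automorphism maps $R$ into $R$. $\blacksquare$

**Semilocality cannot be omitted** ([ESS, Example 9]). Take $B=\mathbb F_2^{\mathbb N}$, and let $N$ be the ideal of finitely supported sequences. Then $R$ is automorphism-invariant and has essential socle $N$. It is not self-injective, since $R\ne B$.

**The essential socle cannot be omitted, even for commutative local rings.** Let $V$ be the ring of formal series $\sum a_\gamma t^\gamma$ over $\mathbb F_2$ whose support is a well-ordered set of nonnegative real numbers. Every proper factor ring of $V$ is self-injective [Le]. So $A=V/tV$ is a self-injective local ring with residue field $\mathbb F_2$.

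The maximal ideal $\mathfrak m$ of $A$ is nil. It has zero annihilator, because a nonzero element of $A$ has order $\gamma<1$ and is not killed by $t^{(1-\gamma)/2}$.

Take $B=A\times A$ and $N=\mathfrak m\times\mathfrak m$. By Lemma 3, $R=\mathbb F_2+N$ is automorphism-invariant. It is a commutative local ring with nil radical $N$. It is not self-injective, since $(1,0)\in B\setminus R$. In particular, "right perfect" cannot be replaced by "semiperfect" in Theorem A.
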